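\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mean field equations on disks and annuli]{Onsager's mean field equation with a singular source on disks and annuli: complete classification and symmetry breaking}
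\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prompted by Onsager's theory of vortex flows interacting with a fixed point vortex, we find all the solutions of $-\Delta u=\mu|x|^{2\alpha}e^u$ with zero boundary values on a disk and on an annulus, for all values of the parameters. Besides the radial solutions there is, up to rotations, exactly one solution with rotational symmetry of order $k$ when $\mu$ is below an explicit threshold $\mu_k$, and there are no others. The solutions are elementary on the disk and are given by theta functions on the annulus. For $\alpha=0$ this determines the whole bifurcation diagram of the Gelfand problem on planar annuli. As a consequence we solve the Microcanonical Variational Principle on the disk with a central counter-rotating vortex. Rotational symmetry breaks at exactly one energy, through a transition which is continuous up to an explicit tricritical strength of the vortex and of first order beyond it.
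\end{abstract}

\maketitle

\section{Introduction}
L. Onsager (\cite{On}) explained the large vortices of two dimensional turbulence as negative temperature states of a gas of point vortices. In the mean field limit (\cite{clmp1}, \cite{clmp2}, \cite{K}) these states maximize the entropy at fixed energy and solve a Liouville-type equation. Bartolucci, Cosentino and Wu (\cite{BCW}) recently extended this theory to flows which interact with a fixed vortex. With the polar hexagon of Saturn and the Red Spot of Jupiter in mind, they asked for quantitative information about the entropy of non radial states, and of states which collapse onto a counter-rotating vortex. Such states lie beyond the range where uniqueness is known, so that one first has to know which solutions exist. Our aim is to find all of them when the domain is rotationally symmetric.

\medskip

Let $\D\subset\C$ be the unit disk, $G$ its Dirichlet Green function and $G[\rho]=\int_\D G(\cdot,x')\rho(x')dx'$. For a probability density $\rho$ of finite entropy and a vortex of strength $\sg$ at the origin, set
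$$
\mathcal S(\rho)=-\int_\D\rho\log\rho,\qquad \mathcal H(\rho)=\frac12\int_\D\rho\,G[\rho]-\sg\int_\D\rho\,G(\cdot,0).
$$
As in \cite{BCW}, the vortex is counter-rotating if $\sg>0$. The Microcanonical Variational Principle (MVP) is
\begin{equation}\label{mvp}
S(E)=\sup\{\mathcal S(\rho):\ \mathcal H(\rho)=E\},\qquad E>E_0:=\mathcal H(1/\pi),
\end{equation}
and its Euler--Lagrange equation is the Singular Mean Field Equation
\begin{equation}\label{mfe}
-\Delta\psi=\rho=\frac{|x|^{\frac{\lm\sg}{2\pi}}e^{\lm\psi}}{\int_\D|x|^{\frac{\lm\sg}{2\pi}}e^{\lm\psi}}\quad\text{in }\D,\qquad\psi=0\quad\text{on }\partial\D.
\end{equation}
For $\lm>0$ the function $u=\lm\psi$ solves
\begin{equation}\label{P}
-\Delta u=\mu|x|^{2\alpha}e^u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
with $\Omega=\D$, $\alpha=\frac{\lm\sg}{4\pi}$, some $\mu>0$, and \emph{mass} $\int_\Omega\mu|x|^{2\alpha}e^u=\lm$. We study \eqref{P} on $\D$ and on the annuli $\A_h=\{e^{-h}<|x|<1\}$, where the weight describes a vortex placed in the hole. Solutions are continuous on $\ov\Omega$ and satisfy the equation in the sense of distributions. Throughout, $\mu>0$ and $N=1+\alpha$.

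\begin{theorem}[The disk]\label{thm:disk}
Let $\Omega=\D$ and $\alpha>-1$. If $\mu>2N^2$, then \eqref{P} has no solution. Otherwise set $\nu=\sqrt{N^2-\mu/2}$. Up to rotations, the solutions of \eqref{P} are exactly the radial ones,
\begin{equation}\label{rad}
e^{-u/2}=\frac{N\pm\nu}{2N}+\frac{N\mp\nu}{2N}|x|^{2N},\qquad\text{with mass }4\pi(N\mp\nu),
\end{equation}
and, for each integer $1\le k<\nu$, the solution
\begin{equation}\label{nonrad}
e^{-u/2}=\frac{(N+\nu)\left|N-k-(N+k)ax^k\right|^2+(N-\nu)|x|^{2N}\left|N+k-(N-k)ax^k\right|^2}{2N(N^2-k^2)\,|1-ax^k|^2},
\end{equation}
where $a=\sqrt{(\nu-k)/(\nu+k)}$, with mass $8\pi k+4\pi(N-\nu)$.
\end{theorem}

The closest earlier result is due to Chen, Li, Li and Wei (\cite{CLLW}), who classified the solutions on the disk in the blow up regime $\mu\to0$; see also \cite{BM}, \cite{dPKM}. Entire solutions were classified by Prajapat and Tarantello (\cite{PT}).

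Our main result concerns the annulus. We say that a solution has \emph{mode} $k$ if the group of rotations which leave it invariant has order $k$.

\begin{theorem}[The annulus]\label{thm:ann}
Let $\Omega=\A_h$, $h>0$ and $\alpha\in\R$. There exist numbers $\mu^*>\mu_1>\mu_2>\dots$, with $\mu_k\to0$, such that:
\begin{itemize}
\item[(i)] \eqref{P} has two radial solutions if $\mu<\mu^*$, one if $\mu=\mu^*$ and none if $\mu>\mu^*$;
\item[(ii)] up to rotations, \eqref{P} has exactly one solution $u_{k,\mu}$ of mode $k$ if $\mu<\mu_k$, and none if $\mu\ge\mu_k$;
\item[(iii)] $\mu\mapsto u_{k,\mu}$ is an analytic curve which tends to a radial solution as $\mu\uparrow\mu_k$. Its mass is larger than $8\pi k$ and tends to $8\pi k$ as $\mu\downarrow0$.
\end{itemize}
The solution $u_{k,\mu}$ is given by the explicit formula \eqref{explicit}, and $\mu_k$ is the unique zero of the function \eqref{Phiinf}.
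\end{theorem}

For $\alpha=0$ this is the Gelfand problem. S.-S. Lin (\cite{L}) found the symmetry breaking bifurcations from its radial branch, and Nagasaki and Suzuki (\cite{NS1}) constructed solutions of every mode; see also \cite{Da}. To our knowledge it has remained open since then whether these branches can turn or bifurcate again, and whether other solutions exist. Theorem \ref{thm:ann} excludes all of this.

\begin{remark}
By \cite{NS2}, \cite{MW}, if $\mu\to0$ and the masses have a finite positive limit, then this limit is $8\pi n$ for some integer $n$, and a subsequence blows up at exactly $n$ interior points. By Theorem \ref{thm:ann}, on an annulus these points are always the vertices of a regular polygon centered at the origin. The case $n=2$, $\alpha=0$ was treated in \cite{GT}.
\end{remark}

We go back to the vortex model with $\sg>0$. By Theorem \ref{thm:disk}, at given $\lm>0$ and up to rotations, \eqref{mfe} has exactly
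\begin{equation}\label{list}
\begin{array}{ll}
\text{one radial solution}&\text{if }\ (1-2\sg)\lm<8\pi,\\
\text{one solution of mode }k&\text{if }\ \lm>8\pi k\ \text{ and }\ (1-\sg)\lm<4\pi(k+1),
\end{array}
\end{equation}
and no others. For instance, hexagonal states exist if and only if $\sg>\frac5{12}$. The energy and the entropy of all these states are computed in Lemma \ref{lem:ES}. Let $m_*$ be the unique zero in $(1,\infty)$ of
\begin{equation}\label{tri}
m+\frac2m-\frac1{2m-1}-\frac1{m-1}-2\log\frac{2m-1}{m-1},
\end{equation}
and set $\sg_*=1-1/m_*\approx0.556$.

\begin{theorem}[The phase diagram]\label{thm:mvp}
Let $\sg>0$. There exists $E_c>E_0$ such that:
\begin{itemize}
\item[(i)] for $E_0<E<E_c$ the {\rm (MVP)} has a unique solution, which is radial, and $S$ is analytic and strictly concave;
\item[(ii)] for $E>E_c$ the solutions of the {\rm (MVP)} are the rotations of one state of mode $1$, $S$ is analytic and strictly convex, and $\lm(E)=-S'(E)\downarrow8\pi$ as $E\to+\infty$;
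\item[(iii)] if $\sg\le\sg_*$, then $S$ is of class $C^1$ and
$$
\lm(E_c)=\frac{8\pi}{1-\sg},\qquad 8\pi E_c=(1-\sg)^2\log\frac{1+\sg}{\sg}-(1-\sg);
$$
\item[(iv)] if $\sg>\sg_*$, then radial and non radial maximizers coexist at $E_c$, and $\lm(E)$ jumps down at $E_c$.
\end{itemize}
\end{theorem}

Thus polygonal states never maximize the entropy, and neither do radial states close to collapse onto the fixed vortex. An off-axis transition was found numerically, in a different model, in \cite{SO}. First order transitions on dumbbell domains were obtained in \cite{BCN}, and convexity of the entropy at high energy for singular models is studied in \cite{BYZ}.

\medskip

We briefly describe the proofs. The Dirichlet condition turns the boundary values of the Schwarzian derivative $Q$ of a solution into a Riccati expression. On the disk this is the steady periodic Benjamin--Ono equation, and we conclude by the argument of Amick and Toland (\cite{AT}). On the annulus one finds instead a system akin to the nonchiral intermediate long wave equation (\cite{BLL}), for which that argument does not close. We first show, by the method of Pinkall and Sterling (\cite{PS}), that $Q$ is a finite gap potential (see \cite{GH} for the formalism). The main new step is to prove that its spectral curve has genus at most one. This follows from a positivity property of the Darboux transformations attached to the two boundary circles, together with the argument principle. Exact multiplicity comes from a monotonicity lemma, whose proof borrows the idea of period preserving deformations (\cite{GS}).

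Section \ref{sec2} contains the Riccati identity and the proof of Theorem \ref{thm:disk}. The bound on the genus is obtained in section \ref{sec3}. Theorems \ref{thm:ann} and \ref{thm:mvp} are proved in sections \ref{sec4} and \ref{sec5}. The Appendix collects the classical facts about elliptic functions that we use.

\section{Boundary analysis: a Riccati identity and the classification on the disk}\label{sec2}
Write $x=e^{iz}$, where $z=\theta+iy$ lies in the strip bounded by $\ell_0=\{y=0\}$ and $\ell_1=\{y=h\}$. For the disk $h=\infty$ and $\ell_1$ is absent. A prime on a function of $z$ denotes $\partial_\theta$, and holomorphic functions on the strip are understood to be smooth up to the lines $\ell_j$. Setting $\phi=\sqrt{8/\mu}\,|x|^{-N}e^{-u/2}$, problem \eqref{P} becomes
\begin{equation}\label{phi}
\phi\phi_{z\bar z}-|\phi_z|^2=1,\qquad \phi^{-2}=c_j\ \text{ on }\ell_j,\qquad c_0=\frac\mu8,\quad c_1=\frac\mu8e^{-2Nh},
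\end{equation}
with $\phi$ positive and $2\pi$-periodic in $\theta$. Differentiation in $z$ shows that
$$
Q=\phi_{zz}/\phi
$$
is holomorphic. Since $\phi$ is real, we obtain Liouville's representation
\begin{equation}\label{herm}
\phi=\sum_{a,b=1}^2H_{ab}\,\chi_a\ov{\chi_b},\qquad |W|^2\det H=1.
\end{equation}
Here $\chi_1,\chi_2$ is any basis of holomorphic solutions of $\chi''=Q\chi$, $W$ is its Wronskian and $H$ is a constant positive Hermitian matrix. Conversely, any function of this form solves the equation in \eqref{phi}.

\begin{lemma}[Riccati identity]\label{lem:ric}
On $\ell_j$ we have $\phi_z/\phi=iw_j$ with $w_j$ real, and
\begin{equation}\label{ric}
Q+c_j=iw_j'-w_j^2.
\end{equation}
Moreover $c_0$ and $w_0$ determine $\phi$. In particular, $u$ is radial if $w_0$ is constant.
\end{lemma}
\begin{proof}
The function $w_j$ is real because $\phi'=0$ on $\ell_j$. Next,
$$
iw_j'=(\partial_z+\partial_{\bar z})(\phi_z/\phi)=Q+w_j^2+c_j.
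$$
Hence $c_0$ and $w_0$ determine $Q$. They also determine $\phi$, $\phi_z$ and $\phi_{z\bar z}$ at $z=0$, and therefore the matrix $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
As $y\to\infty$ we have $u\to u(0)$, and by interior elliptic estimates in the variable $z$ all the derivatives of $u$ tend to zero. Thus $Q$ is a holomorphic function of $x\in\D$, equal to $-N^2/4$ at the origin. By \eqref{ric} the mean value of $w_0^2$ is $N^2/4-\mu/8$. Hence $\mu\le2N^2$, and this mean value is $\nu^2/4$. If $w_0$ is constant, then $w_0=\pm\nu/2$.

Assume that $w_0$ is not constant. We argue as in \cite{AT}. There is a function $F=f+iv$, holomorphic in $x\in\D$, with $F'=Q+N^2/4$ and $v=w_0+\nu/2$ on $\ell_0$. By \eqref{ric},
\begin{equation}\label{BO}
v_y=f'=(\nu-v)v\qquad\text{on }\ell_0.
\end{equation}
The Hopf lemma at a minimum point of $v$ shows that $v>0$ on $\ov\D$. Let $R=F'-F^2/2$. On $\ell_0$ we have $\Im R=v'-fv$ and $\Re R=\nu v-|F|^2/2$, whence
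$$
(\Im R)_y=(\Re R)'=(\nu-v)\Im R.
$$
So $\Im R/v$ solves $\operatorname{div}(v^2\nabla\,\cdot\,)=0$ in $\D$ with zero Neumann data, and is constant. After adding this real constant to $F$ we have $\Im R=0$, so that $R$ is a real constant.

At the origin $F'=0$ and $v>0$. Therefore $F=ik$ there, with $k>0$, and $2F'=F^2+k^2$. It follows that
$$
\frac{F-ik}{F+ik}=ax^k,\qquad k\in\Z,\quad0<|a|<1.
$$
The relation $2\nu v=k^2+|F|^2$ on $\ell_0$ now reads $\nu(1-|a|^2)=k(1+|a|^2)$. Hence $k<\nu$, and $k$ determines $w_0$ up to a rotation. By Lemma \ref{lem:ric}, $u$ has mode $k$ and is determined by $k$ up to a rotation. Since $w_0$ has mean value $k-\nu/2$, the mass is $4\pi N+4\int_0^{2\pi}w_0=8\pi k+4\pi(N-\nu)$.

It remains to check that the listed functions are solutions, which is immediate for \eqref{rad}. The Wronskian with respect to $x$ of
$$
\frac{N-k-(N+k)ax^k}{1-ax^k}\quad\text{and}\quad x^N\,\frac{N+k-(N-k)ax^k}{1-ax^k}
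$$
is $N(N^2-k^2)x^{N-1}$. By Liouville's formula, \eqref{nonrad} solves the equation with $\mu=2(N^2-\nu^2)$, the origin being removable since $u$ is bounded. The boundary condition follows from $\nu(1-a^2)=k(1+a^2)$. The first non constant term in the expansion at the origin is a nonzero multiple of $\Re x^k$, so the mode is $k$.
\end{proof}

\section{Spectral analysis: rigidity on annuli}\label{sec3}
In this section and the next one $h<\infty$. After the reflection $y\mapsto h-y$, which changes the sign of $N$ and rescales $\mu$, we may assume that $c_0\ge c_1$.

We introduce a spectral parameter $\xi$. A bar on a polynomial, power series or entire function of $\xi$ conjugates its coefficients only. For $b=b(z,\xi)$ set
$$
\mathcal P[b]=\tfrac12bb''-\tfrac14b'^2+(\xi-Q)b^2,\qquad\mathcal Lb=b'''-4Qb'-2Q'b,
$$
so that $\mathcal P[b]'=\frac12b\,(\mathcal Lb+4\xi b')$. We call $b$ \emph{admissible} if it is a monic polynomial in $\xi$, with periodic holomorphic coefficients, and $P=\mathcal P[b]$ does not depend on $z$. If $b$ has degree $g$, then $P$ is monic of degree $2g+1$.

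\begin{proposition}[Rigidity]\label{prop:rig}
For every solution of \eqref{phi} there exist admissible polynomials. If $b$ is one of least degree $g$, then $g\le1$ and all the zeros of $P$ are real and negative.
\end{proposition}

The proof takes three lemmas and a counting argument. The equation $\mathcal P[B]=\xi$ determines recursively a unique formal series $B=\sum_{n\ge0}b_n\xi^{-n}$ with $b_0=1$. Its coefficients are differential polynomials in $Q$, and $b_1=Q/2$. By uniqueness, an admissible polynomial equals $\sqrt{P/\xi}\,B$.

\begin{lemma}[Finite type]\label{lem:ft}
Admissible polynomials exist. Let $b$ be one of least degree. Then $b(\cdot,\xi)\not\equiv0$ for every $\xi\in\C$, $P$ has real coefficients, and $P>0$ on $(-c_0,\infty)$. On $\ell_j$ the function $C=b'-2iw_jb$ satisfies
\begin{equation}\label{bC}
\bar C=-C,\qquad \bar b=b+\frac{C'}{2(\xi+c_j)}.
\end{equation}
\end{lemma}
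\begin{proof}
Let $b$ be either an admissible polynomial or the series $B$, for which $P=\xi$. On $\ell_j$ define $C$ as above and $\tilde b=b+\frac{C'}{2(\xi+c_j)}$. By \eqref{ric},
\begin{equation}\label{Pbb}
P=(\xi+c_j)b^2+\tfrac12bC'-\tfrac14C^2=(\xi+c_j)b\tilde b-\tfrac14C^2.
\end{equation}
Differentiating, we find $\tilde b'+2iw_j\tilde b=-C$. Since $b=\tilde b-\frac{C'}{2(\xi+c_j)}$, identity \eqref{Pbb} then says that $\tilde b$ solves the equation $\mathcal P[\,\cdot\,]=P$ with $w_j$ replaced by $-w_j$, that is, with $Q$ replaced by $\bar Q$. By uniqueness,
\begin{equation}\label{tildeb}
\tilde b=\sqrt{P/\xi}\;\bar B\qquad\text{on }\ell_j.
\end{equation}
For $b=B$ we get $\Re(b_n'-2iw_jb_n)=0$ on $\ell_j$, for all $n$ and $j=0,1$.

The function $U=-2\log\phi$ solves $\Delta U+8e^U=0$. For a holomorphic $f$ put $J_f=\Re(f'+fU_z)$. A direct computation gives
$$
\Delta J_f+8e^UJ_f=0,\qquad (J_f)_{zz}-U_z(J_f)_z=\tfrac12\mathcal Lf.
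$$
We have just seen that each $J_{b_n}$ vanishes on both boundary lines. The Dirichlet kernel of $\Delta+8e^U$ on periodic functions has finite dimension. Hence $J_f=0$, and so $\mathcal Lf=0$, for some $f=\sum_{n=0}^ga_nb_n$ with $a_n\in\R$ and $a_g=1$. The polynomial part $b$ of $(\sum a_n\xi^n)B$ has constant term $f$. It therefore solves $\mathcal Lb+4\xi b'=0$, and is admissible.

Now let $b$ have least degree. If $b(\cdot,\xi_0)\equiv0$, then $b/(\xi-\xi_0)$ would be admissible. So $b(\cdot,\xi_0)$ does not vanish identically on the strip, nor on $\ell_j$. By \eqref{tildeb} we have $\tilde b=r\bar b$, where $r=r(\xi)$ satisfies $r^2=P/\bar P$ and $r(\infty)=1$. The relation $\tilde b=r\bar b$ shows that $r$ is rational, with no pole except possibly $-c_j$. As $|r|=1$ on $\R$, it has no pole at all. Hence $r\equiv1$, which gives $P=\bar P$ and \eqref{bC}. Finally, for real $\xi$, \eqref{Pbb} on $\ell_0$ reads $P=(\xi+c_0)|b|^2+|C|^2/4$.
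\end{proof}

From now on $b$ has least degree. Let $V_\xi$ be the space of holomorphic solutions of $\chi''=(Q-\xi)\chi$ on the strip, and $V_\xi^*$ that of antiholomorphic solutions of $\eta''=(\bar Q-\xi)\eta$. Restriction identifies each of them with the solution space of the same equation on either line $\ell_j$. By \eqref{ric}, the operators $D_j=\partial_\theta-iw_j$ and $\bar D_j=\partial_\theta+iw_j$ on $\ell_j$ satisfy $\bar D_jD_j=\partial_\theta^2-Q-c_j$. They therefore induce Darboux maps
$$
D_j:V_\xi\to V^*_\xi,\qquad\bar D_j:V_\xi^*\to V_\xi,\qquad \bar D_jD_j=-(\xi+c_j),\quad D_j\bar D_j=-(\xi+c_j),
$$
which multiply Wronskians by $\xi+c_j$. On $V_\xi$ we consider the operators
$$
M=-\bar D_0D_1,\qquad \mathcal T\chi=\chi(\cdot+2\pi),\qquad K\chi=-i\left(b\chi'-\tfrac12b'\chi\right).
$$
With Cauchy data at $z=0$ as coordinates, these are entire matrix functions of $\xi$. The operator $K$ preserves $V_\xi$ because $\mathcal Lb+4\xi b'=0$. It is traceless, it never vanishes, and $K^2=P$. Put $d(\xi)=(\xi+c_0)(\xi+c_1)$.

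\begin{lemma}\label{lem:M}
There are entire functions $X,Y,\Delta_0,\Delta_1$, real on $\R$, such that
$$
M=X+YK,\quad X^2-Y^2P=d,\qquad\mathcal T=\Delta_0+i\Delta_1K,\quad\Delta_0^2+\Delta_1^2P=1.
$$
Moreover $X(0)>0$ and $Y(0)=0$.
\end{lemma}
\begin{proof}
Let $K^*\eta=-i(\bar b\eta'-\frac12\bar b'\eta)$ on $V_\xi^*$. On $\ell_j$ we have $iK\chi=bD_j\chi-\frac12C\chi$, and \eqref{bC} gives
$$
iD_jK\chi=\tfrac12CD_j\chi-(\xi+c_j)\bar b\chi=iK^*D_j\chi.
$$
Complex conjugation exchanges $D_j$ with $\bar D_j$ and $K$ with $-K^*$, so that also $\bar D_jK^*=K\bar D_j$. Hence $M$ commutes with $K$, and clearly so does $\mathcal T$. Since $K$ is never scalar, $M$ and $\mathcal T$ have the stated form with entire coefficients. The two quadratic relations express $\det M=d$ and $\det\mathcal T=1$.

The adjugate of $M$ is $-\bar D_1D_0=X-YK$, while conjugating $M=X+YK$ gives $-D_0\bar D_1=\bar X-\bar YK^*$. Composing with $D_0$ we find $X=\bar X$ and $Y=\bar Y$. In the same way $\mathcal T=\bar\Delta_0+i\bar\Delta_1K^*$ on $V_\xi^*$, and $D_0\mathcal T=\mathcal TD_0$ shows that $\Delta_0,\Delta_1$ are real.

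If $\chi\in V_0$, then $\phi\chi'-\phi_z\chi$ is antiholomorphic on the whole strip and equals $c_j^{-1/2}D_j\chi$ on $\ell_j$. Thus $c_0^{-1/2}D_0=c_1^{-1/2}D_1$ on $V_0$, and $M(0)=\sqrt{c_0c_1}\,\mathrm{Id}$.
\end{proof}

Let $\Gamma$ be the Riemann surface of $\zeta=\sqrt{P(\xi)}$, with its point at infinity removed. On $\Gamma$ we define $q$, $\Lambda_+$ and $\Lambda_-$ by
$$
e^{2\pi iq}=\Delta_0+i\Delta_1\zeta,\qquad\Lambda_\pm=\frac{X\pm Y\zeta}{\xi+c_0}\,e^{\pm2hq}.
$$
The function $q$ is locally holomorphic and is defined modulo $\Z$. Hence $\Lambda_\pm$ are locally meromorphic and are defined up to positive constant factors. The involution $\zeta\mapsto-\zeta$ changes the sign of $q$ and exchanges $\Lambda_+$ and $\Lambda_-$. Note that $q$ is real over the zeros of $P$ and over the real points where $P>0$.

An eigenvector $K\chi=\zeta\chi$ satisfies $\chi'/\chi=b'/(2b)+i\zeta/b$. So for large $|\xi|$ we can take
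\begin{equation}\label{qinf}
q=\frac\zeta{2\pi}\int_0^{2\pi}\frac{d\theta}b\sim\sqrt\xi.
\end{equation}
Let $\Sigma$ be the closed set of those $\xi\in\C$ over which $\Lambda_+$ takes a value in $(-\infty,0]\cup\{\infty\}$.

\begin{lemma}[Positivity Lemma]\label{lem:pos}
The set $\Sigma$ is contained in the compact set $\{\xi\in\R:\ \xi\le-c_1,\ P(\xi)\ge0\}$. If $c_1<c_0$, it contains $[-c_0,-c_1]$.
\end{lemma}
\begin{proof}
Away from finitely many points of $\Gamma$ we can choose locally an eigenvector $K\chi=\zeta\chi$ which depends holomorphically on the point. Let $\eta=D_0\chi$. Applying $D_0$ to $M\chi=(X+Y\zeta)\chi$ we get $(\xi+c_0)D_1\chi=(X+Y\zeta)\eta$. The periodic functions $\hat\chi=e^{-iqz}\chi$ and $\hat\eta=e^{-iq\bar z}\eta$ thus satisfy
$$
\hat\chi'+i(q-w_0)\hat\chi=\hat\eta\ \text{ on }\ell_0,\qquad\hat\chi'+i(q-w_1)\hat\chi=\Lambda_+\hat\eta\ \text{ on }\ell_1.
$$
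The integral $I=-i\int_0^{2\pi}\hat\eta\,\ov{\hat\chi}\,d\theta$ does not depend on $y$, since the integrand is antiholomorphic. Let $n_j>0$ be the integral of $|\hat\chi|^2$ over a period of $\ell_j$. Testing the two equations with $\ov{\hat\chi}$ we find $\Im I=n_0\Im q$ and $\Im(\Lambda_+I)=n_1\Im q$. Hence
\begin{equation}\label{key}
(n_1-n_0\Re\Lambda_+)\,\Im q=\Im\Lambda_+\;\Re I.
\end{equation}

In particular $q$ is real wherever $\Lambda_+<0$. Since $q$ is not constant, $\Lambda_+$ is not a negative constant. So the set where $\Lambda_+\in(-\infty,0]\cup\{\infty\}$ is locally a finite union of analytic arcs, without isolated points. It is enough to consider a generic point of this set, where \eqref{key} holds, $\Lambda_+<0$, $dq\ne0$ and $2q\notin\Z$.

Near such a point $q$ is a local coordinate and $\Lambda_+$ is real for real $q$. Thus $\Im\Lambda_+=O(\Im q)$. Dividing \eqref{key} by $\Im q$ and letting $\Im q\to0$, we see that $I\ne0$ at our point. There $\chi\in V_\xi$ and $\bar\eta\in V_{\bar\xi}$ have reciprocal multipliers, and
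$$
(\bar\xi-\xi)\chi\bar\eta=(\chi'\bar\eta-\chi\bar\eta')'.
$$
Integration over a period gives $(\bar\xi-\xi)\bar I=0$, so $\xi$ is real. Also $\Delta_1^2P=\sin^2(2\pi q)>0$, so $P(\xi)>0$.

Over $(-c_0,\infty)$ both $q$ and $X\pm Y\zeta$ are real, and $(X+Y\zeta)(X-Y\zeta)=d$. Over $(-c_1,\infty)$ the two factors do not vanish and are positive at $\xi=0$, whence $\Lambda_\pm>0$. Over $(-c_0,-c_1)$ they have opposite signs. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rig}]
Over the connected set $\C\setminus\Sigma$ we define, with principal logarithms,
$$
\Theta=2hq-\tfrac12\left(\Log\Lambda_+-\Log\Lambda_-\right).
$$
This function does not depend on the branch of $q$. It is holomorphic, odd in $\zeta$, real over $(-c_1,\infty)$, and satisfies
\begin{equation}\label{Theta}
e^{2\Theta}=\frac{X-Y\zeta}{X+Y\zeta},\qquad\cosh^2\Theta=\frac{X^2}d,\qquad\sinh^2\Theta=\frac{Y^2P}d,\qquad|\Im(\Theta-2hq)|<\pi.
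\end{equation}
By the last bound, $\Theta-2hq$ has a removable singularity at infinity. Hence $f_0=\Theta^2$ is a holomorphic function of $\xi\in\C\setminus\Sigma$, with $f_0\sim4h^2\xi$ at infinity and $f_0(\bar\xi)=\ov{f_0(\xi)}$. By continuation from $(-c_1,\infty)$ we also have
\begin{equation}\label{sumlog}
\Log\Lambda_++\Log\Lambda_-=\Log\frac{\xi+c_1}{\xi+c_0}.
\end{equation}

We shall use twice the following consequence of the argument principle. Let $f$ be holomorphic on a domain, and suppose that no point of $[0,\infty)$ is a limit of $f$ along a sequence which leaves every compact subset. Then the number of solutions of $f=t$, counted with multiplicity, is finite and does not depend on $t\ge0$.

\medskip
\noindent{\bf Step 1.} \emph{For $t\ge0$ the equation $f_0=t$ has at most three solutions.}

Suppose that $\Theta$ tends to a real number along a sequence $\xi_n\to\xi_*\in\Sigma$. If $c_1<c_0$ and $\xi_*\in[-c_0,-c_1]$, then $X^2/d$ is infinite or nonpositive at $\xi_*$, which contradicts \eqref{Theta}. In all other cases the right hand side of \eqref{sumlog} has a real limit, and so does $q$ along a subsequence, by Lemma \ref{lem:pos}. Then $\Log\Lambda_\pm$ have real limits, which contradicts $\xi_*\in\Sigma$.

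We may therefore count the solutions as $t\to+\infty$. There is one near infinity. The others solve $X^2/d=\cosh^2\sqrt t$ in a fixed bounded set. Their number is at most the number of poles of $X^2/d$ counted with multiplicity, which is at most two.

\medskip
\noindent{\bf Step 2.} \emph{All these solutions are real, and so are the zeros of $P$.}

Since $P(0)>0$ and $Y(0)=0$, the function $f_0$ has a zero of order at least two at the origin. By the count in Step 1, $X^2/d$ must then have a pole. We claim that $X(-c_1)\ne0$. If $c_0=c_1$, this is what we have just shown. If $c_1<c_0$, then $P(-c_1)>0$, so $X(-c_1)=0$ would force $Y(-c_1)=0$ and a double zero of $d=X^2-Y^2P$.

Thus $f_0\to+\infty$ at both ends of $(-c_1,\infty)$, and $f_0=t$ has at least two real solutions for every $t\ge0$. Non real solutions come in pairs, so there are none. Over a non real zero of $P$ we would have $q\in\R$ and $\Lambda_+=e^{4hq}\Lambda_-$, hence $f_0=0$. So the zeros of $P$ are real, and they are negative by Lemma \ref{lem:ft}.

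\medskip
\noindent{\bf Step 3.} \emph{A second count.}

In the upper half plane we fix the branch of $\zeta$ which is positive near $+\infty$. By Step 2, $\Im\Theta$ does not vanish there, so it is positive by \eqref{qinf}. By \eqref{Theta}, $\Theta$ extends continuously to the real line, except at the poles of $X^2/d$, where it tends to $\infty$. At real points other than $-c_0,-c_1$, we see from \eqref{Theta} that
$$
\Theta\in i\R\ \text{ where }P<0,\qquad \Im\Theta\in\{0,\tfrac\pi2,\pi\}\ \text{ where }P>0.
$$
Moreover $\Im\Theta=0$ on $(-c_1,\infty)$ and $\Im\Theta=\frac\pi2$ on $(-c_0,-c_1)$.

Let $\Sigma'\supset[-c_0,\infty)$ be the closure of the set of real points where $P>0$ and $\Im\Theta\le\frac\pi2$. The function $f_1=(\Theta-i\pi)^2$ is real on $\R\setminus\Sigma'$, so it extends by reflection to $\C\setminus\Sigma'$. It tends to $\infty$ at infinity, and none of its limits on $\Sigma'$ lies in $[0,\infty)$. We count the solutions of $f_1=t$ as $t\to+\infty$.
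\begin{itemize}
\item Near infinity $\Theta\sim2h\sqrt\xi$ is a univalent function of $\sqrt\xi$. There are at most two solutions there: the one of $\Theta=i\pi+\sqrt t$ and its conjugate. The other solutions approach poles of $X^2/d$.
\item Let $c_1<c_0$. At $-c_1$ the function $e^{2\Theta}$ has a simple zero or pole. So $\Im\Theta\le\frac\pi2+o(1)$ nearby, and there is no solution. Near $-c_0$ there is at most one solution, and there is none if $X(-c_0)=0$.
\item Let $c_1=c_0$. Then $\cosh\sqrt{f_1}=-X/(\xi+c_0)$ has a simple pole, and there is at most one solution near it.
\end{itemize}
Hence $f_1$ has at most three zeros, and at most two if $X(-c_0)=0$.

\medskip
\noindent{\bf Step 4.} \emph{Conclusion.}

Let $\xi_0<-c_0$ be a zero of $P$. By \eqref{Theta}, $\Theta(\xi_0)$ is $0$ or $i\pi$. In the first case $\xi_0\notin\Sigma$, by Step 1, and $\xi_0$ is a zero of $f_0$. In the second case $\xi_0\notin\Sigma'$, and $\xi_0$ is a zero of $f_1$. Since $\sinh^2\sqrt{f_i}=Y^2P/d$, its order as a zero of $f_i$ is at least its order as a zero of $P$. Recall that $f_0$ has at most one zero besides the origin.

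If $-c_0$ is itself a zero of $P$, then $X(-c_0)=0$. By Step 2 this forces $c_1<c_0$. The zero is then simple, because $X^2-Y^2P=d$, and $f_1$ has at most two zeros. In every case $2g+1\le4$, that is, $g\le1$.
\end{proof}

\section{Elliptic functions and existence of solutions: exact multiplicity on annuli}\label{sec4}
We use the functions $\vt$, $Z$, $p$, $\chi_\pm$, $L$ and the constant $W$ defined in the Appendix. They depend on the lattice $T\Z+\frac{2\pi i}k\Z$, and the last three also on $s\in(0,T/2)$. On these functions a prime is the derivative with respect to their argument.

\begin{lemma}\label{lem:expl}
Up to rotations, the non radial solutions of \eqref{phi} are exactly
\begin{equation}\label{explicit}
\phi=\frac{e^{-L(T-\tau_0)/2}\,|\chi_+(t)|^2+e^{L(T-\tau_0)/2}\,|\chi_-(t)|^2}{W},\qquad t=\frac{T-\tau_0}2-\log x,
\end{equation}
where $k\ge1$ is an integer, $T>2h$, $0<s<T/2$, and $\tau_0,\tau_1\in(s,T-s)$ satisfy
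\begin{gather}
\tau_0+\tau_1=2h,\qquad p(s)-p(\tau_0)=c_0,\qquad p(s)-p(\tau_1)=c_1,\label{sys}\\
L(\tau_0)+L(\tau_1)=0.\label{close}
\end{gather}
This solution has mode $k$ and mass $8\pi(Z(\tau_0)+Z(\tau_1))$.
\end{lemma}
\begin{proof}
We apply Proposition \ref{prop:rig}. If $g=0$, then $Q$ is constant. By \eqref{ric} and periodicity $w_0$ is constant, and the solution is radial.

Let $g=1$. Then $Q$ is not constant and $b=\xi+(Q+3\beta)/2$, where $3\beta$ is the coefficient of $\xi^2$ in $P$. Evaluating $\mathcal P[b]=P$ at $\xi=v:=-(Q+3\beta)/2$ gives $v'^2=-4P(v)$. Therefore
$$
Q=-2\wp(t)-\beta,\qquad t=-i(z-z_*),
$$
where $\wp$ is a possibly degenerate Weierstrass function whose three finite branch values are real and less than $\beta$. Since $Q$ has period $2\pi$, the period lattice is $T\Z+\frac{2\pi i}k\Z$ for an integer $k\ge1$, where $T=\infty$ stands for the degenerate case. Moreover $\beta=\wp(s)$ with $0<s<T/2$. On $\ell_j$ we have $\bar t=t_j-t$, with $t_j$ real and $t_1-t_0=2h$. The closed strip contains no pole of $Q$. So we may assume $0<t_0<t_1<2T$ if $T<\infty$, while $t_0t_1>0$ if $T=\infty$.

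Write \eqref{herm} in the basis $\chi_\pm$ and substitute $\bar t=t_j-t$. We obtain a meromorphic function of $t$, which must be constant. Along the line $\Im t=\pi/k$ the two diagonal terms are bounded, while the two others grow exponentially in opposite directions. Hence $H=\operatorname{diag}(A_+,A_-)$, with $A_+A_-W^2=1$, and on $\ell_j$
\begin{equation}\label{bdry}
\phi=A_+\chi_+(t)\chi_+(t_j-t)+A_-\chi_-(t)\chi_-(t_j-t).
\end{equation}
The absence of a pole at $t=0$ requires $A_+\vt(t_j-s)e^{Z(s)t_j}=A_-\vt(t_j+s)e^{-Z(s)t_j}$. That is, $t_j$ lies in the domain of $L$ and
\begin{equation}\label{Ltj}
L(t_j)=\log(A_-/A_+).
\end{equation}
Since $L$ is strictly increasing on each interval of its domain, $t_0$ and $t_1$ lie in different intervals. This excludes $T=\infty$ and gives $t_0=T-\tau_0$, $t_1=T+\tau_1$ with $\tau_j\in(s,T-s)$. By \eqref{Lprop}, the equality $L(t_0)=L(t_1)$ is equivalent to \eqref{close}. It implies $L(\tau_0)=-L(\tau_1)<L(T-\tau_1)$, that is, $2h<T$.

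Conversely, if \eqref{Ltj} holds, then \eqref{bdry} is an elliptic function with at most one simple pole, so it is constant. Multiplying its values at $t=s$ and $t=-s$ and using \eqref{add}, we find
$$
\phi^{-2}=\frac{\vt'(0)^2\,\vt(t_j-s)\vt(t_j+s)}{\vt(s)^2\vt(t_j)^2}=p(s)-p(\tau_j)\qquad\text{on }\ell_j.
$$
This proves the first assertion. The function \eqref{explicit} has period $2\pi/k$ in $\theta$, which is the least period of $Q$. So its mode is $k$.

To compute the mass, regard $w_j=-\phi_t/\phi=-\phi_{\bar t}/\phi$ as a function of $t$, with $\bar t=t_j-t$. The two expressions show that it is elliptic, with at most simple poles at $0$ and $t_j$. By \eqref{ric}, $w_j^2-\frac{dw_j}{dt}=2\wp(t)+\text{const}$. As the residues add up to zero, they are $1$ at $t=0$ and $-1$ at $t=t_j$, and the constant term at $t=0$ vanishes. Hence
\begin{equation}\label{wj}
w_j=Z(t)+Z(\bar t)-Z(t_j)\qquad\text{on }\ell_j.
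\end{equation}
The mean values of $w_0$ and $w_1$ are therefore $Z(\tau_0)$ and $-Z(\tau_1)$, and the mass is $4\int_0^{2\pi}(w_0-w_1)$.
\end{proof}

Fix $k$ and $\mu$, and let $T>2h$. If $\tau_0+\tau_1=2h$ with $\tau_j>0$, the strict convexity of $p$ on $(0,T)$ gives
\begin{equation}\label{conv}
p'(\tau_1)+p'(\tau_0)=p'(\tau_1)-p'(T-\tau_0)<0.
\end{equation}
Thus $p(\tau_1)-p(2h-\tau_1)=c_0-c_1$ has a unique solution $\tau_1\in(0,2h)$, and $\tau_1\le h$. So \eqref{sys} has a unique solution $(\tau_0,\tau_1,s)$. It is analytic in $(T,\mu)$ and satisfies $0<s<\tau_1\le\tau_0<T-\tau_1$. Along this solution we set
$$
\Phi(T)=L(\tau_0)+L(\tau_1).
$$

\begin{lemma}[Monotonicity Lemma]\label{lem:mon}
We have $\frac{d\Phi}{dT}<0$ on $(2h,\infty)$.
\end{lemma}
\begin{proof}
With $\tau_j=\tau_j(T)$ and a free complex variable $r$, consider
$$
\Psi(T,r)=4hZ(r)+\sum_{j=0,1}\log\frac{\vt(\tau_j-r)}{\vt(\tau_j+r)},\qquad\Xi(T,r)=p(r)-p(\tau_1),
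$$
and the Jacobian $\mathcal J=\Psi_T\Xi_r-\Psi_r\Xi_T$. Since $\Phi(T)=\Psi(T,s)$ and $\Xi(T,s)=c_1$, we have $\frac{d\Phi}{dT}=\mathcal J(s)/p'(s)$, where $p'(s)<0$. We must show that $\mathcal J(s)>0$.

By \eqref{quasi} and $\tau_0+\tau_1=2h$, the differentials $d\Psi$ and $d\Xi$ are invariant under $(T,r)\mapsto(T,r+T)$ and $(T,r)\mapsto(T,r+2\pi i/k)$. These maps preserve $dT\wedge dr$, so $\mathcal J$ is an elliptic function of $r$, and it is even. The function $\Xi$ is constant along each of the curves $r=\pm\tau_j(T)$. Hence the logarithmic singularities of $\Psi$ produce no pole of $\mathcal J$. At $r=0$ we have $\Psi_T=O(r)$ and $\Xi_T=O(1)$, so $\mathcal J=O(r^{-2})$. Therefore
$$
\mathcal J(r)=a_0+a_1p(r),
$$
with $a_0,a_1$ depending only on $T$.

We evaluate at the half periods $r_0=i\pi/k$ and $r_1=T/2+i\pi/k$, where $\mathcal J=-\Psi_r\Xi_T$. On the line $\Im r=\pi/k$ we have
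$$
\Psi_r=\sum_{j=0,1}\int_{-\tau_j}^{\tau_j}\big(p(r+t)-p(r)\big)\,dt.
$$
Since $r_0$ is a minimum point and $r_1$ a maximum point of $p$ on this line, $\Psi_r(r_0)>0>\Psi_r(r_1)$.

Next we show that $\Xi_T>0$ at both points. Termwise differentiation of \eqref{pseries} gives $p_T(r_0)>0$ and $p_T(r_1)>0$. For $0<t<T$ it gives
$$
p_T(t)=\sum_{n\ge1}n\,[\,p_\infty'(nT-t)+p_\infty'(nT+t)\,],\qquad p_\infty(t)=\frac{k^2}{4\sinh^2(kt/2)}.
$$
As $p_\infty$ is completely monotone, $p_T$ is negative and decreasing on $(0,T)$. Differentiating \eqref{sys} we get
$$
(p'(\tau_1)+p'(\tau_0))\frac{d\tau_1}{dT}=p_T(\tau_0)-p_T(\tau_1)\le0,
$$
so $\frac{d\tau_1}{dT}\ge0$ by \eqref{conv}. Since $\tau_1<T/2$, we conclude that
$$
\Xi_T(r_i)=p_T(r_i)-p_T(\tau_1)-p'(\tau_1)\frac{d\tau_1}{dT}>0,\qquad i=0,1.
$$
Thus $\mathcal J(r_0)<0<\mathcal J(r_1)$. As $p(r_0)<p(r_1)<p(s)$, it follows that $\mathcal J(s)>0$.
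\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ann}]
(i) A radial solution of \eqref{phi} satisfies $\phi_{yy}=4\omega^2\phi$ for some $\omega>0$, and is determined by $\omega$ and its boundary values. The equation $\phi\phi_{yy}-\phi_y^2=4$ is then equivalent to
$$
\frac\mu8e^{-Nh}=\frac{2\omega^2(\cosh2\omega h-\cosh Nh)}{\sinh^22\omega h}.
$$
The right hand side is positive exactly for $\omega>|N|/2$, and tends to zero at both ends of this interval. It is strictly log-concave there, as both $\omega/\sinh2\omega h$ and $\cosh2\omega h-\cosh Nh$ are. This proves (i).

\medskip

(ii) We study $\Phi$ at the ends of $(2h,\infty)$. By \eqref{Lprop},
\begin{equation}\label{Phi2}
\Phi=2\big(TZ(s)-ks\big)-\int_{\tau_1}^{\tau_1+T-2h}\frac{|p'(s)|}{p(s)-p(t)}\,dt.
\end{equation}
In the integral $p(s)-p(t)\ge c_1$, and its values at the endpoints are $c_1$ and $c_0$. Let $T\downarrow2h$ along a sequence. If $s\to0$, then $t/s\to1$ uniformly in the integral, which therefore tends to $\log(c_0/c_1)$, and $\Phi\to+\infty$. If $s$ stays away from $0$, the integral tends to $0$. The first term then stays above a positive constant, because $p(s)\ge p(T/2)+c_1$ keeps $s$ away from $T/2$. Hence $\Phi>0$ near $2h$.

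As $T\to\infty$ we have $Z(t)\to\frac k2\coth\frac{kt}2$ and $p-Z^2\to-k^2/4$. So $Z(s)\to\omega$ and $Z(\tau_j)\to\sqrt{\omega^2-c_j}$, where $\omega$ is the unique solution of
\begin{equation}\label{omega}
\sum_{j=0,1}\frac2k\artanh\frac k{2\sqrt{\omega^2-c_j}}=2h.
\end{equation}
Consequently $\Phi$ tends to
\begin{equation}\label{Phiinf}
\Phi_\infty(\mu)=4h\omega-2\sum_{j=0,1}\arcosh\frac\omega{\sqrt{c_j}}.
\end{equation}
By Lemmas \ref{lem:expl} and \ref{lem:mon} there is, up to rotations, exactly one solution of mode $k$ if $\Phi_\infty<0$, and none otherwise.

Recall that $c_0,c_1$ are proportional to $\mu$. By \eqref{omega}, $\omega$ is increasing and $\omega^2/\mu$ is decreasing in $\mu$. So $\Phi_\infty$ is strictly increasing, from $-\infty$ to $+\infty$, and has a unique zero $\mu_k$. This makes sense for every real $k>0$. By \eqref{omega} again, $\omega$ increases to $+\infty$ with $k$, and $\sum_j(\omega^2-c_j)^{-1/2}<2h$. Hence $\Phi_\infty$ increases strictly to $+\infty$ with $k$, and $\mu_k$ decreases strictly to $0$. Finally, if $\Phi_\infty=0$, then $\omega^{-1}\cosh2\omega(y-y_0)$ solves \eqref{phi} for a suitable $y_0$. Thus $\mu_1<\mu_{1/2}\le\mu^*$.

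\medskip

(iii) The zero $T(\mu)$ of $\Phi$ is analytic by Lemma \ref{lem:mon}. For fixed $T$ we have $\Phi(T)>0$ at $\mu=\mu_k$, so $T(\mu)\to\infty$ as $\mu\uparrow\mu_k$. On the strip $\Re t=T/2+O(1)$. Hence $Q$ and, by \eqref{wj}, $w_0$ converge to constants. By \eqref{herm} the solution converges to a radial one.

By Lemma \ref{lem:expl} and \eqref{quasi}, the mass equals
$$
8\pi k+8\pi\int_{\tau_1}^{\tau_1+T-2h}p(t)\,dt>8\pi k.
$$
Let $\mu\downarrow0$. For fixed $T>2h$ we have $s,\tau_0,\tau_1\to h$, so $\Phi(T)\to-\infty$. Thus $T(\mu)\to2h$. Along the solutions $s$ stays away from $0$, since otherwise \eqref{Phi2} would give $\Phi\to+\infty$ as before, $c_0/c_1$ being fixed. Hence the mass tends to $8\pi k$.
\end{proof}

\section{Entropy and symmetry breaking: the Microcanonical Variational Principle on the disk}\label{sec5}
Let $\sg>0$ and $m=\lm/8\pi$, so that $N=1+2\sg m$. We label the radial solutions of \eqref{mfe} by $k=0$. By Theorem \ref{thm:disk}, the radial branch is $0<m<N$, the branch of mode $k$ is $k<m<(N+k)/2$, and on each of them $\mu=8(m-k)(N+k-m)$. This is \eqref{list}.

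\begin{lemma}\label{lem:ES}
On the branch $k\ge0$ set $\gamma=\log\frac{N(N+k)}{(N-k)(N+k-m)}$. The energy $E^{(k)}(m)$ and the entropy $S^{(k)}(m)$ are given by
\begin{align*}
8\pi m^2E^{(k)}&=-m+\gamma+k\log\frac{N^2-k^2}{4(m-k)(N+k-m)},\\
S^{(k)}&=\log\frac{\pi m}{(m-k)(N+k-m)}-16\pi mE^{(k)}-2\sg\gamma.
\end{align*}
Moreover $dS^{(k)}=-\lm\,dE^{(k)}$.
\end{lemma}
\begin{proof}
By \eqref{rad} and \eqref{nonrad}, $u(0)=2\gamma$. Let $\mathcal D=\frac12\int|\nabla u|^2$. Along a branch of \eqref{P} with $N$ fixed, $d\mathcal D=\int\mu|x|^{2\alpha}e^u\,du=d\lm-\lm\,d\log\mu$, that is,
$$
\frac1{8\pi}\frac{d\mathcal D}{dm}=-1-\frac k{m-k}+\frac{N+k}{N+k-m}.
$$
The radial branch starts from $u=0$, and the branch of mode $k$ meets it at $m=(N+k)/2$. Integrating, we find
$$
\frac{\mathcal D}{8\pi}=-m+N\gamma+k\log\frac{N^2-k^2}{4(m-k)(N+k-m)}.
$$
The first formula follows from $E=\mathcal D/\lm^2-\sg u(0)/\lm$. Since
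$$
\log\rho=\lm\big(\psi-\sg G(\cdot,0)\big)+\log(\mu/\lm),
$$
we also have $\mathcal S(\rho)=\log(\lm/\mu)-2\lm E-\sg u(0)$, and $d\mathcal S=-\lm\,d\mathcal H$ at fixed $\sg$.
\end{proof}

\begin{remark}
As $E\to+\infty$, the entropy of the states of mode $k$ is thus asymptotic to $-8\pi kE$. For $\sg<\frac12$, that of the radial states collapsing onto the fixed vortex is asymptotic to $-\frac{8\pi}{1-2\sg}E$.
\end{remark}

\begin{lemma}\label{lem:max}
For $E>E_0$ the {\rm (MVP)} has a solution. Every solution satisfies \eqref{mfe} for some $\lm>0$, and is radial or of mode $1$.
\end{lemma}
\begin{proof}
Sets of densities with entropy bounded below are weakly compact in $L^1$, and $\int\rho\,G[\rho]$ is weakly continuous on them (\cite{clmp2}). Since $\sg G\ge0$, both $\mathcal H$ and $\mathcal S$ are weakly upper semicontinuous there. So $\mathcal S$ attains its maximum on $\{\mathcal H\ge E\}$. Any maximizer $\rho$ has $\mathcal H(\rho)=E$, as otherwise we could increase the entropy by mixing with the uniform density. Hence these maximizers are exactly the solutions of the (MVP).

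Let $\Psi=G[\rho]-\sg G(\cdot,0)$. Since $\rho\in L\log L$, this function is bounded above and belongs to $W^{2,1}_{\rm loc}(\D\setminus\{0\})$. By convexity of $\mathcal H$, any density $\tilde\rho$ with $\int\tilde\rho\Psi\ge\int\rho\Psi$ has $\mathcal H(\tilde\rho)\ge E$. In particular $\frac1\pi\int\Psi<\int\rho\Psi$. Also $\int\rho\Psi<\operatorname{ess\,sup}\Psi$, because $\rho=-\Delta\Psi$ vanishes a.e. on each level set of $\Psi$. So for some $\lm>0$ the density $\rho_\lm=e^{\lm\Psi}/\int e^{\lm\Psi}$ satisfies $\int\rho_\lm\Psi=\int\rho\Psi$. Then
$$
0\ge\mathcal S(\rho_\lm)-\mathcal S(\rho)=\int\rho\log(\rho/\rho_\lm),
$$
which forces $\rho=\rho_\lm$.

Suppose that $\rho$ has mode $k\ge2$. In polar coordinates, $\tilde\rho(r,\theta)=\rho(r,\theta/k)$ has the same entropy and the same angular averages as $\rho$. Passing from $\rho$ to $\tilde\rho$ replaces each angular frequency $nk$ by $n$. For $n\neq0$ this strictly decreases the operator $-\partial_r^2-\frac1r\partial_r+\frac{n^2k^2}{r^2}$, hence strictly increases its inverse. So $\tilde\rho$ would be a maximizer with $\mathcal H(\tilde\rho)>E$, which is impossible.
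\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mvp}]
By Lemma \ref{lem:max} it is enough to compare the branches $k=0$ and $k=1$.

\medskip
\noindent{\bf The radial branch.} Lemma \ref{lem:ES} gives
$$
8\pi E^{(0)}=\int_0^1\frac{t-2\sg}{1+m(2\sg-t)}\,dt.
$$
So $E^{(0)}$ has positive derivative. Its range is $(E_0,\bar E)$, where $\bar E=+\infty$ if $\sg<\frac12$ and $\bar E=0$ otherwise. We denote by $m_{\rm rad}(E)$ the inverse function and by $S_{\rm rad}(E)$ the corresponding entropy, which is analytic and strictly concave.

\medskip
\noindent{\bf The branch of mode $1$.} Here $1<m<m_c$, where $m_c=1/(1-\sg)$ if $\sg<1$ and $m_c=+\infty$ otherwise, and
$$
8\pi m^2E^{(1)}=-m+\log\frac{(1+2\sg m)(1+\sg m)^2}{(m-1)(2+(2\sg-1)m)^2}.
$$
In particular $E^{(1)}\to+\infty$ as $m\downarrow1$. With $n=1+\sg m$ and $\delta=n-m>0$,
\begin{equation}\label{E1E0}
8\pi m^2\big(E^{(1)}-E^{(0)}\big)=\log\frac{n^2(n+\delta-1)}{(n-\delta-1)(n+\delta)^2}>0,
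\end{equation}
because the numerator exceeds the denominator by $\delta(2n+\delta+n\delta+\delta^2)$.

Let $R=8\pi m^3\frac{dE^{(1)}}{dm}$ and $\kappa(t)=t+t^2\ge-\frac14$. Differentiating once more,
\begin{align*}
m\frac{dR}{dm}&=\frac{m^3}{(m-1)^2}-\kappa\Big(\frac{2\sg m}{1+2\sg m}\Big)-2\kappa\Big(\frac{\sg m}{1+\sg m}\Big)+2\kappa\Big(\frac{(2\sg-1)m}{2+(2\sg-1)m}\Big)\\
&>\frac{27}4-2-4-\frac12>0.
\end{align*}
Thus $R$ increases from $-\infty$. If $\sg\ge1$, then $R\to+\infty$ as $m\to\infty$. If $\sg<1$, then $R(m_c)$ is the value of \eqref{tri} at $m_c$. The derivative of \eqref{tri} exceeds $1-2m^{-2}+(m-1)^{-2}>0$. That function is negative at $m=2$ and tends to $+\infty$, so $\sg_*$ is well defined and lies in $(\frac12,1)$.

We conclude that $E^{(1)}$ has negative derivative on all of $(1,m_c)$ if $\sg\le\sg_*$. If $\sg>\sg_*$, the derivative is negative on $(1,\hat m)$ and positive on $(\hat m,m_c)$, for some $\hat m$.

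\medskip
\noindent{\bf Comparison.} Where $E^{(1)}<\bar E$, set $\Pi(m)=S^{(1)}(m)-S_{\rm rad}(E^{(1)}(m))$. By Lemma \ref{lem:ES} and \eqref{E1E0},
\begin{equation}\label{dPi}
d\Pi=8\pi\big(m_{\rm rad}(E^{(1)})-m\big)\,dE^{(1)},\qquad m_{\rm rad}(E^{(1)})>m.
\end{equation}
We have $\Pi\to0$ as $m\to m_c$. For $\sg<1$ this holds because the two branches meet at $m_c$. For $\sg\ge1$, Lemma \ref{lem:ES} shows that on both branches $E\uparrow0$ and $S=\log|E|+C_\sg+o(1)$ as $m\to\infty$, with the same constant $C_\sg$. On the radial branch this expansion holds for all $\sg>\frac12$.

If $\sg\le\sg_*$, the branch of mode $1$ covers exactly once the energies above $E_c=E^{(0)}(m_c)$. By \eqref{dPi}, $\Pi>0$ wherever it is defined. This identifies the maximizers and gives (iii).

If $\sg>\sg_*$, then $\bar E=0$, and $\Pi<0$ on $[\hat m,m_c)$ by \eqref{dPi}. As $m$ decreases from $\hat m$, $\Pi$ increases strictly, and it tends to $+\infty$ as $E^{(1)}\uparrow0$. So $\Pi$ has a unique zero $m_1<\hat m$. We set $E_c=E^{(1)}(m_1)$. Below $E_c$ the radial state is the only maximizer. Above $E_c$ the maximizers are the rotations of the state of mode $1$ with $m<m_1$. At $E_c$ both are maximizers, and $m_{\rm rad}(E_c)>m_1$. This gives (iv).

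In both cases $S'=-8\pi m$, where $m$ is analytic and increasing in $E$ below $E_c$, and analytic and decreasing to $1$ above $E_c$. This proves (i) and (ii).
\end{proof}

\section{Appendix: known facts about the Lam\'e equation}
For $k,T>0$ define
$$
\vt(t)=\sinh\frac{kt}2\prod_{n\ge1}\big(1-e^{-k(nT-t)}\big)\big(1-e^{-k(nT+t)}\big),\qquad Z=\frac{\vt'}\vt,\qquad p=-Z'.
$$
Up to a factor $Ce^{ct^2}$, $\vt$ is the Weierstrass sigma function of the lattice $T\Z+\frac{2\pi i}k\Z$, and $p-\wp$ is constant. The following facts are classical, see \cite[Chapters XX and XXIII]{WW}. The functions $\vt$ and $Z$ are odd, $\vt(t+2\pi i/k)=-\vt(t)$, and
\begin{gather}
\vt(t+T)=-e^{k(t+T/2)}\vt(t),\qquad Z(t+T)=Z(t)+k,\label{quasi}\\
p(t)=\sum_{n\in\Z}\frac{k^2}{4\sinh^2\frac{k(t-nT)}2},\qquad p\Big(t+\frac{i\pi}k\Big)=-\sum_{n\in\Z}\frac{k^2}{4\cosh^2\frac{k(t-nT)}2},\label{pseries}\\
p(s)-p(t)=\frac{\vt'(0)^2\,\vt(t-s)\vt(t+s)}{\vt(s)^2\vt(t)^2}.\label{add}
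\end{gather}
On $(0,T)$ the function $p$ is positive, strictly convex and symmetric about $T/2$, while $Z$ is decreasing, with $Z(T/2)=k/2$. On the line $\Im t=\pi/k$, $p$ has its minimum at $i\pi/k$ and its maximum at $T/2+i\pi/k$. The mean value of $Z$ on any vertical line in $\{0<\Re t<T\}$ is $k/2$.

For $0<s<T/2$, Hermite's solutions of the Lam\'e equation $\chi_{tt}=(2\wp(t)+\wp(s))\chi$ are
$$
\chi_\pm(t)=\frac{\vt(t\mp s)}{\vt(t)}\,e^{\pm Z(s)t},\qquad W:=\chi_+'\chi_--\chi_+\chi_-'=\frac{\vt'(0)\vt(2s)}{\vt(s)^2}>0.
$$
They are multiplied by $e^{\pm2\pi iZ(s)/k}$ under $t\mapsto t+2\pi i/k$, and by $e^{\pm(TZ(s)-ks)}$ under $t\mapsto t+T$. Here $TZ(s)-ks>0$. Finally, on the real set $(s,T-s)+T\Z$, where $\vt(t-s)/\vt(t+s)>0$, we put
$$
L(t)=2Z(s)t+\log\frac{\vt(t-s)}{\vt(t+s)}.
$$
This function is odd. By \eqref{quasi} and the logarithmic derivative of \eqref{add} with respect to $s$,
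\begin{equation}\label{Lprop}
L(t+T)=L(t)+2\big(TZ(s)-ks\big),\qquad L'(t)=\frac{|p'(s)|}{p(s)-p(t)}>0.
\end{equation}
The formulas which do not involve $T$ remain valid in the degenerate case $T=\infty$, where $\vt(t)=\sinh\frac{kt}2$ and $L$ is defined for $|t|>s$.

\begin{thebibliography}{99}

\bibitem{AT} C.J. Amick, J.F. Toland, \emph{Uniqueness and related analytic properties for the Benjamin--Ono equation -- a nonlinear Neumann problem in the plane}, Acta Math. 167 (1991).

\bibitem{BCW} D. Bartolucci, P. Cosentino, L. Wu, \emph{Onsager's mean field theory of vortex flows with singular sources: blow up and concentration without quantization}, arXiv:2601.13192.

\bibitem{BM} D. Bartolucci, E. Montefusco, \emph{On the shape of blow-up solutions to a mean field equation}, Nonlinearity 19 (2006).

\bibitem{BYZ} D. Bartolucci, W. Yang, L. Zhang, \emph{Non degeneracy of blow-up solutions of non-quantized singular Liouville-type equations and the convexity of the mean field entropy of the Onsager vortex model with singular sources}, arXiv:2409.04664.

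\bibitem{BCN} D. Benedetto, E. Caglioti, M. Nolasco, \emph{Microcanonical phase transitions for the vortex system}, arXiv:2307.00345.

\bibitem{BLL} B.K. Berntson, E. Langmann, J. Lenells, \emph{Nonchiral intermediate long-wave equation and interedge effects in narrow quantum Hall systems}, Phys. Rev. B 102 (2020).

\bibitem{clmp1} E. Caglioti, P.L. Lions, C. Marchioro, M. Pulvirenti, \emph{A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description}, Comm. Math. Phys. 143 (1992).

\bibitem{clmp2} E. Caglioti, P.L. Lions, C. Marchioro, M. Pulvirenti, \emph{A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description. Part II}, Comm. Math. Phys. 174 (1995).

\bibitem{CLLW} Z. Chen, H. Li, T. Li, J. Wei, \emph{On the classification of blow-up solutions of a singular Liouville equation on the disk}, arXiv:2603.28302.

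\bibitem{Da} E.N. Dancer, \emph{Global breaking of symmetry of positive solutions on two-dimensional annuli}, Differential Integral Equations 5 (1992).

\bibitem{dPKM} M. del Pino, M. Kowalczyk, M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations 24 (2005).

\bibitem{GH} F. Gesztesy, H. Holden, \emph{Soliton Equations and Their Algebro-Geometric Solutions}, Vol. I, Cambridge University Press, 2003.

\bibitem{GS} P.G. Grinevich, M.U. Schmidt, \emph{Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations}, Physica D 87 (1995).

\bibitem{GT} M. Grossi, F. Takahashi, \emph{On the location of two blowup points on an annulus for the mean field equation}, C. R. Math. Acad. Sci. Paris 352 (2014).

\bibitem{K} M.K.-H. Kiessling, \emph{Statistical mechanics of classical particles with logarithmic interactions}, Comm. Pure Appl. Math. 46 (1993).

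\bibitem{L} S.-S. Lin, \emph{On non-radially symmetric bifurcation in the annulus}, J. Differential Equations 80 (1989).

\bibitem{MW} L. Ma, J. Wei, \emph{Convergence for a Liouville equation}, Comment. Math. Helv. 76 (2001).

\bibitem{NS1} K. Nagasaki, T. Suzuki, \emph{Radial and nonradial solutions for the nonlinear eigenvalue problem $\Delta u+\lambda e^u=0$ on annuli in $\R^2$}, J. Differential Equations 87 (1990).

\bibitem{NS2} K. Nagasaki, T. Suzuki, \emph{Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities}, Asymptotic Anal. 3 (1990).

\bibitem{On} L. Onsager, \emph{Statistical hydrodynamics}, Nuovo Cimento 6, Suppl. 2 (1949).

\bibitem{PS} U. Pinkall, I. Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. 130 (1989).

\bibitem{PT} J. Prajapat, G. Tarantello, \emph{On a class of elliptic problems in $\R^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001).

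\bibitem{SO} R.A. Smith, T.M. O'Neil, \emph{Nonaxisymmetric thermal equilibria of a cylindrically bounded guiding-center plasma or discrete vortex system}, Phys. Fluids B 2 (1990).

\bibitem{WW} E.T. Whittaker, G.N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
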